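\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs,mathtools}
\usepackage[colorlinks=true, urlcolor=red, linkcolor=red, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Removable singularities for nonlocal minimal graphs]{A short proof of the removable singularity theorem for nonlocal minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kim's theorem that compact sets of $(s,1)$-capacity zero are removable for nonlocal minimal graphs and for equations of prescribed nonlocal mean curvature type. The proof rests on one Caccioppoli-type estimate for the solution truncated by a cone, and it needs no Moser iteration. It applies without change to relatively closed sets, which answers a question of Kim.
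\end{abstract}

\maketitle

\section{Introduction}

A solution of the minimal surface equation
\begin{equation*}
\mathrm{div}\left( \frac{Du}{\sqrt{1+|Du|^2}} \right) = 0
\end{equation*}
extends across any sufficiently small set, with no assumption on its growth near that set. Bers~\cite{Ber51} discovered this for isolated points. Compact sets of vanishing $(n-1)$-dimensional Hausdorff measure were treated by Nitsche~\cite{Nit65} in the plane and by De~Giorgi--Stampacchia~\cite{DGS65} in all dimensions, and Serrin~\cite{Ser64,Ser65} developed a theory for quasilinear equations. The singular set may even reach the boundary of the domain; see Nitsche~\cite{Nit65}, Miranda~\cite{Mir77}, and Simon~\cite{Sim77}.

A nonlocal counterpart for compact singular sets was obtained by Kim~\cite{Kim25}. The purpose of this paper is to give a simpler proof of his theorem, in which compactness plays no role. We begin by recalling the setting. Fix $n \geq 1$, $s \in (0,1)$, and an open set $\Omega \subset \mathbb{R}^n$. A measurable function $u:\mathbb{R}^n \to \mathbb{R}$ defines a \emph{nonlocal minimal graph} in $\Omega$ if its subgraph locally minimizes, in $\Omega \times \mathbb{R}$, the $s$-perimeter of Caffarelli--Roquejoffre--Savin~\cite{CRS10}. The corresponding Euler--Lagrange equation is
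\begin{equation}\label{eq-NMSE}
\mathrm{p.v.} \int_{\mathbb{R}^n} G_s\left( \frac{u(x)-u(y)}{|x-y|} \right) \frac{\mathrm{d}y}{|x-y|^{n+s}} = 0, \qquad G_s(t) \coloneqq \int_0^t \frac{\mathrm{d}\tau}{(1+\tau^2)^{\frac{n+1+s}{2}}}.
\end{equation}

As in \cite{Kim25}, we work with the more general equation
\begin{equation}\label{eq-main}
- \int_{\mathbb{R}^n} \mathscr{A}\left( x, y, \frac{u(x)-u(y)}{|x-y|} \right) \frac{\mathrm{d}y}{|x-y|^{n+s}} = \mathscr{B}(x, u)
\end{equation}
for Carath\'eodory functions $\mathscr{A}:\mathbb{R}^n \times \mathbb{R}^n \times \mathbb{R} \to \mathbb{R}$ and $\mathscr{B}:\mathbb{R}^n \times \mathbb{R} \to \mathbb{R}$. The following hypotheses are in force throughout. There are constants $\lambda, \Lambda>0$ such that, for a.e.\ $(x,y)$, the function $\mathscr{A}(x,y,\cdot)$ is nondecreasing and
\begin{equation}\label{eq-A}
|\mathscr{A}(x,y,\cdot)| \leq \Lambda, \qquad \mathscr{A}(x,y,1) \geq \lambda, \qquad \mathscr{A}(x,y,-1) \leq -\lambda.
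\end{equation}
For every open set $U \subset \Omega$,
\begin{equation}\label{eq-B1}
v \in L^1_{\mathrm{loc}}(U) \quad\text{implies}\quad \mathscr{B}(\cdot,v) \in L^1_{\mathrm{loc}}(U).
\end{equation}
Finally, there is $f \in L^{n/s}(\Omega)$ such that
\begin{equation}\label{eq-B2}
-(\mathrm{sign}\,z)\,\mathscr{B}(x,z) \leq f(x) \quad\text{for a.e.\ $x \in \Omega$ and all $z \neq 0$}.
\end{equation}
These are the hypotheses of \cite{Kim25}, except that we do not need $\mathscr{A}(x,y,0)=0$. The choice $\mathscr{A}=G_s$, $\mathscr{B}=0$ gives \eqref{eq-NMSE}, and $\mathscr{A}=G_s$, $\mathscr{B}=-h$ with $h \in L^{n/s}(\Omega)$ gives the equation of prescribed nonlocal mean curvature.

\begin{definition}
Let $U \subset \Omega$ be open. We call a measurable function $u:\mathbb{R}^n \to \mathbb{R}$ a \emph{solution} of \eqref{eq-main} in $U$ if $u \in W^{s,1}_{\mathrm{loc}}(U)$ and every $\varphi \in C^\infty_c(U)$ satisfies
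\begin{equation}\label{eq-weak}
\int_{\mathbb{R}^n} \int_{\mathbb{R}^n} \mathscr{A}\left( x, y, \frac{u(x)-u(y)}{|x-y|} \right) \frac{\varphi(x)-\varphi(y)}{|x-y|^{n+s}} \,\mathrm{d}y\,\mathrm{d}x + \int_{U} \mathscr{B}(x,u)\varphi \,\mathrm{d}x = 0.
\end{equation}
\end{definition}

The main theorem reads as follows; the capacity is recalled in Definition~\ref{def-cap}.

\begin{theorem}\label{thm-main}
Let $E$ be a relatively closed subset of $\Omega$ of $(s,1)$-capacity zero. Then every solution of \eqref{eq-main} in $\Omega \setminus E$ belongs to $L^\infty_{\mathrm{loc}}(\Omega)$ and is a solution of \eqref{eq-main} in $\Omega$.
\end{theorem}

For compact $E$, this is the main result of Kim~\cite[Theorem~1.4]{Kim25}. The case in which $E$ approaches $\partial\Omega$ is posed as an open question in the introduction of \cite{Kim25}. Cozzi--Lombardini~\cite[Theorem~1.10]{CL21} showed that a measurable function defines a nonlocal minimal graph in an open set exactly when it is a solution of \eqref{eq-NMSE} there in the above sense. Theorem~\ref{thm-main} therefore has the following geometric form: \vspace{0.2cm}\\
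\emph{A nonlocal minimal graph in $\Omega \setminus E$, with $E$ relatively closed and of $(s,1)$-capacity zero, is a nonlocal minimal graph in $\Omega$.} \vspace{0.2cm}

The difficulty in Theorem~\ref{thm-main} is to show that $u \in W^{s,1}_{\mathrm{loc}}(\Omega)$. The only earlier proof that we know is the one in \cite{Kim25}, which builds on Serrin~\cite{Ser64,Ser65} and Kim--Lee~\cite{KL24}. There, powers of double truncations of $u$ are \emph{multiplied} by cutoff functions, and this leaves integrals of powers of $u$ on the right-hand side of the Caccioppoli estimates. A Moser iteration gives the regularity provided that some power of $u$ is integrable across $E$. A second argument, which needs the compactness of $E$, then supplies this integrability.

We localize instead by taking a \emph{minimum} with a cone: on a small ball $B_R(x_0)$, we consider
\begin{equation*}
w = \big( \min\{ \varepsilon u,\, R-|x-x_0| \} \big)_+, \qquad 0<\varepsilon \leq 1.
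\end{equation*}
The proof has three steps. First, the cone has slope one, so any steeper increment of $w$ comes from a steep increment of $u$ of the same sign, and for such increments $\mathscr{A}$ is coercive. This gives
\begin{equation*}
[(w-t)_+]_{W^{s,1}(\mathbb{R}^n)} \leq C\,|\{w>t\}| \quad\text{for all } t \geq 0,
\end{equation*}
where $C$ is independent of $u$ and $\varepsilon$. Second, integrating one differential inequality in $t$ shows that $w<R/2$ when $\varepsilon$ is small. Hence $w=\varepsilon u_+$ in $B_{R/2}(x_0)$, and the case $t=0$ is the desired regularity. Third, the equation is extended across $E$ by approximation. No powers of $u$, tail terms, or preliminary integrability are involved, and the only result quoted in the proof is the fractional Sobolev inequality in $\mathbb{R}^n$.

Several ingredients are borrowed. The use of truncations together with capacitary cutoffs, the absorption of $f$ on small balls, and the third step follow \cite{Kim25}. The differential inequality is a classical device of Hartman--Stampacchia~\cite{HS66} and Ladyzhenskaya--Ural'tseva~\cite[Chapter~2]{LU68}. Cutting the subgraph with a cone is in the spirit of the density estimates for minimal sets, where one cuts with balls; see \cite{CRS10}, and see Giusti~\cite{Giu84} for their use in bounding minimal graphs. For minimizers of the nonlocal area functional, local boundedness in the absence of a singular set is proved in \cite{CL21}.

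The paper is arranged as follows. Section~\ref{sec-preliminaries} fixes notation and records the standard tools. The Caccioppoli-type estimate is proved in Section~\ref{sec-Caccio}, and Theorem~\ref{thm-main} is deduced from it in Section~\ref{sec-RST}.

\section{Preliminaries}\label{sec-preliminaries}

This section contains what we need about test functions, the Sobolev inequality, and the capacity. For a measurable function $v$ on $\mathbb{R}^n$, we write $v_\pm \coloneqq \max\{\pm v, 0\}$ and
\begin{equation*}
\delta v(x,y) \coloneqq v(x)-v(y), \qquad \mathrm{d}\mu \coloneqq \frac{\mathrm{d}y\,\mathrm{d}x}{|x-y|^{n+s}}, \qquad [v] \coloneqq \iint_{\mathbb{R}^n \times \mathbb{R}^n} |\delta v| \,\mathrm{d}\mu.
\end{equation*}
Thus $v \in W^{s,1}(V)$ means that $v \in L^1(V)$ and that $\delta v$ is $\mu$-integrable on $V \times V$. Given a solution $u$, we set $a(x,y) \coloneqq \mathscr{A}(x,y,\delta u/|x-y|)$, so that \eqref{eq-weak} becomes
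\begin{equation}\label{eq-weak-a}
\iint a\,\delta\varphi \,\mathrm{d}\mu + \int \mathscr{B}(x,u)\varphi \,\mathrm{d}x = 0.
\end{equation}
By \eqref{eq-A} and the monotonicity of $\mathscr{A}$, for a.e.\ $(x,y)$ we have
\begin{equation}\label{eq-a}
|a| \leq \Lambda, \qquad\text{and}\qquad \pm a \geq \lambda \quad\text{whenever}\quad \pm\delta u \geq |x-y|.
\end{equation}

\begin{proposition}\label{prop-test}
If $u$ is a solution of \eqref{eq-main} in an open set $U \subset \Omega$, then \eqref{eq-weak-a} holds for every bounded measurable $\varphi$ with compact support in $U$ and $[\varphi]<\infty$.
\end{proposition}

\begin{proof}
Let $\varphi_k$ be standard mollifications of $\varphi$. The function $(\varphi(x+h)-\varphi(x))|h|^{-n-s}$ belongs to $L^1(\mathbb{R}^{2n})$, and mollifying $\varphi$ mollifies it in $x$. Hence $[\varphi_k-\varphi] \to 0$. Moreover, $\varphi_k \to \varphi$ boundedly and a.e., and for large $k$ the supports lie in a fixed compact subset of $U$, on which $\mathscr{B}(x,u)$ is integrable by \eqref{eq-B1}. Since $|a| \leq \Lambda$, both terms of \eqref{eq-weak-a} pass to the limit.
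\end{proof}

We use the fractional Sobolev inequality in the form given by Di~Nezza--Palatucci--Valdinoci~\cite[Theorem~6.5]{DNPV12}, with $p=1$.

\begin{theorem}\label{thm-FSI}
There is $S=S(n,s)>0$ such that $\|v\|_{L^{n/(n-s)}(\mathbb{R}^n)} \leq S[v]$ for every compactly supported measurable function $v:\mathbb{R}^n \to \mathbb{R}$.
\end{theorem}

\begin{definition}\label{def-cap}
For a compact subset $K$ of an open set $U \subset \mathbb{R}^n$, let
\begin{equation*}
\mathrm{cap}_{s,1}(K,U) \coloneqq \inf\{ [\zeta] : \zeta \in C^\infty_c(U),\ \zeta \geq 1 \text{ on } K \}.
\end{equation*}
The capacity of an open subset of $U$ is the supremum over its compact subsets, and that of an arbitrary subset of $U$ is the infimum over its open supersets in $U$. We say that $E$ has \emph{$(s,1)$-capacity zero} if $\mathrm{cap}_{s,1}(E \cap U, U)=0$ for every open set $U$.
\end{definition}

The capacity enters the proof only through the next lemma.

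\begin{lemma}\label{lem-cap}
Let $K$ be a compact subset of a set of $(s,1)$-capacity zero. Then there are Lipschitz functions $\xi_j:\mathbb{R}^n \to [0,1]$, each equal to $1$ near $K$, such that $[\xi_j] \to 0$ and $\xi_j \to 0$ a.e.
\end{lemma}

\begin{proof}
Definition~\ref{def-cap} with $U=\mathbb{R}^n$ gives $\zeta_j \in C^\infty_c(\mathbb{R}^n)$ with $\zeta_j \geq 1$ on $K$ and $[\zeta_j] \to 0$. Put $\xi_j=\min\{2|\zeta_j|,1\}$. Then $[\xi_j] \leq 2[\zeta_j] \to 0$, and by Theorem~\ref{thm-FSI} a subsequence tends to zero a.e.
\end{proof}

\section{A Caccioppoli-type estimate}\label{sec-Caccio}

From now on, $E$ is as in Theorem~\ref{thm-main} and $u$ is a solution of \eqref{eq-main} in $\Omega \setminus E$. Given $x_0 \in \Omega$, we choose $R \in (0,1]$ so small that the ball $B_R=B_R(x_0)$ satisfies
\begin{equation}\label{eq-R}
\overline{B}_R \subset \Omega \quad\text{and}\quad S\|f\|_{L^{n/s}(B_R)} \leq \lambda/2.
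\end{equation}
For $\varepsilon \in (0,1]$, we define on $\mathbb{R}^n$ the truncation
\begin{equation}\label{eq-w}
w_\varepsilon(x) \coloneqq \big( \min\{ \varepsilon u(x),\, R-|x-x_0| \} \big)_+.
\end{equation}
It takes values in $[0,1]$ and vanishes outside $B_R \cap \{u>0\}$.

\begin{lemma}\label{lem-Caccio}
There is $C_0=C_0(n,s,\lambda,\Lambda)>0$ such that
\begin{equation}\label{eq-Caccio}
[(w_\varepsilon-t)_+] \leq C_0\,|\{w_\varepsilon>t\}| \quad\text{for all $\varepsilon \in (0,1]$ and $t \geq 0$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_j$ be given by Lemma~\ref{lem-cap} for the compact set $K=E \cap \overline{B}_R$, and put
\begin{equation*}
\varphi \coloneqq (w_\varepsilon-t-\xi_j)_+, \qquad A \coloneqq \{w_\varepsilon>t\}.
\end{equation*}
Then $0 \leq \varphi \leq 1$, and $\varphi$ vanishes outside $A$ and near $K$. In particular, its support is a compact subset of $\Omega \setminus E$. The elementary inequalities
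\begin{equation*}
\min\{p,q\}-\min\{p',q'\} \leq \max\{p-p',q-q'\}, \qquad p_+-p'_+ \leq (p-p')_+
\end{equation*}
give $\delta w_\varepsilon \leq \max\{\varepsilon\,\delta u, |x-y|\} \leq \max\{\delta u, |x-y|\}$. The same holds with $x$ and $y$ exchanged, and hence
\begin{equation}\label{eq-key}
\pm\delta\varphi \leq \max\{ \pm\delta u, |x-y| \} + |\delta\xi_j|.
\end{equation}

We first check that $[\varphi]<\infty$. Take an open set $V$ with $\mathrm{supp}\,\varphi \subset V \Subset \Omega \setminus E$. On $V \times V$, the function $\delta\varphi$ is $\mu$-integrable by \eqref{eq-key}, since $u \in W^{s,1}(V)$. The remaining pairs contribute a finite amount, because $\varphi$ is bounded and its compact support has positive distance from $\mathbb{R}^n \setminus V$. Thus Proposition~\ref{prop-test} applies to $\varphi$.

Next, we claim that for a.e.\ $(x,y)$,
\begin{equation}\label{eq-pointwise}
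\lambda|\delta\varphi| \leq a\,\delta\varphi + (\lambda+\Lambda) \Big( \big(\chi_A(x)+\chi_A(y)\big) \min\{1,|x-y|\} + |\delta\xi_j| \Big).
\end{equation}
If $\pm\delta\varphi > |x-y|+|\delta\xi_j|$ for one of the two signs, then \eqref{eq-key} forces $\pm\delta u>|x-y|$, and so $a\,\delta\varphi \geq \lambda|\delta\varphi|$ by \eqref{eq-a}. Otherwise, $|\delta\varphi| \leq |x-y|+|\delta\xi_j|$. As $|\delta\varphi| \leq 1$, and $\delta\varphi=0$ when $x,y \notin A$, the large bracket in \eqref{eq-pointwise} is then at least $|\delta\varphi|$, and the claim follows from $|a| \leq \Lambda$.

Since $\varphi$ vanishes outside $B_R \cap \{u>0\}$, we obtain from \eqref{eq-weak-a}, \eqref{eq-B2}, H\"older's inequality, Theorem~\ref{thm-FSI}, and \eqref{eq-R} that
\begin{equation*}
\iint a\,\delta\varphi \,\mathrm{d}\mu = -\int_{B_R} \mathscr{B}(x,u)\varphi \,\mathrm{d}x \leq \int_{B_R} f\varphi \,\mathrm{d}x \leq \frac{\lambda}{2}[\varphi].
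\end{equation*}
Integrating \eqref{eq-pointwise} with respect to $\mu$ and absorbing this finite term, we arrive at
\begin{equation*}
\frac{\lambda}{2}\,[(w_\varepsilon-t-\xi_j)_+] \leq (\lambda+\Lambda) \left( 2|A| \int_{\mathbb{R}^n} \frac{\min\{1,|h|\}}{|h|^{n+s}} \,\mathrm{d}h + [\xi_j] \right).
\end{equation*}
The integral is finite because $0<s<1$. Letting $j \to \infty$ and using Fatou's lemma proves \eqref{eq-Caccio}.
\end{proof}

\section{Removable singularity theorem}\label{sec-RST}

We now show that, for small $\varepsilon$, the truncation in \eqref{eq-w} is inactive near $x_0$. This yields the regularity of $u$ across $E$.

\begin{lemma}\label{lem-regularity}
The function $u$ belongs to $W^{s,1}_{\mathrm{loc}}(\Omega) \cap L^\infty_{\mathrm{loc}}(\Omega)$.
\end{lemma}

\begin{proof}
Fix $x_0 \in \Omega$, and let $R$ and $w_\varepsilon$ be as in \eqref{eq-R} and \eqref{eq-w}. The function
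\begin{equation*}
m(t) \coloneqq \int_{\mathbb{R}^n} (w_\varepsilon-t)_+ \,\mathrm{d}x = \int_t^\infty |\{w_\varepsilon>\tau\}| \,\mathrm{d}\tau, \qquad t \geq 0,
\end{equation*}
is Lipschitz, and it is positive for $t<\|w_\varepsilon\|_{L^\infty}$. By H\"older's inequality, Theorem~\ref{thm-FSI}, and Lemma~\ref{lem-Caccio},
\begin{equation*}
m(t) \leq SC_0\,|\{w_\varepsilon>t\}|^{1+s/n} = SC_0\,(-m'(t))^{1+s/n} \quad\text{for a.e.\ } t>0.
\end{equation*}
With $\theta=s/(n+s)$ and $c=\theta(SC_0)^{\theta-1}$, this says that $(m^\theta)' \leq -c$ a.e.\ in $(0,\|w_\varepsilon\|_{L^\infty})$. Integration gives
\begin{equation}\label{eq-sup}
c\,\|w_\varepsilon\|_{L^\infty} \leq m(0)^\theta \leq \left( \int_{B_R} \min\{\varepsilon u_+,1\} \,\mathrm{d}x \right)^{\theta}.
\end{equation}

As $u$ is real-valued, the right-hand side of \eqref{eq-sup} tends to zero with $\varepsilon$ by dominated convergence. We may therefore fix $\varepsilon$ with $\|w_\varepsilon\|_{L^\infty}<R/2$. Since $R-|x-x_0|>R/2$ in $B_{R/2}$, it follows that
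\begin{equation*}
\varepsilon u_+ = w_\varepsilon \quad\text{a.e.\ in } B_{R/2}.
\end{equation*}
Now $w_\varepsilon$ is bounded, and $[w_\varepsilon]<\infty$ by \eqref{eq-Caccio} with $t=0$. Hence $u_+ \in W^{s,1}(B_{R/2}) \cap L^\infty(B_{R/2})$.

The same is true of $u_-$, because $-u$ solves \eqref{eq-main} in $\Omega \setminus E$ with the data $-\mathscr{A}(x,y,-t)$ and $-\mathscr{B}(x,-z)$, which satisfy the same hypotheses. Since $x_0$ is arbitrary, the lemma follows by covering compact subsets of $\Omega$ with finitely many such balls.
\end{proof}

It remains to extend the equation across $E$, which is done as in \cite{Kim25}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemma~\ref{lem-regularity} gives the required regularity of $u$, and then $\mathscr{B}(x,u) \in L^1_{\mathrm{loc}}(\Omega)$ by \eqref{eq-B1}. Let $\varphi \in C^\infty_c(\Omega)$, and take $\xi_j$ from Lemma~\ref{lem-cap} for $K=E \cap \mathrm{supp}\,\varphi$. The function $\varphi-\varphi\xi_j$ is Lipschitz with compact support in $\Omega \setminus E$, so it satisfies \eqref{eq-weak-a} by Proposition~\ref{prop-test}. Using $\delta(\varphi\xi_j)=\varphi(x)\,\delta\xi_j+\xi_j(y)\,\delta\varphi$, we get
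\begin{align*}
&\left| \iint a\,\delta\varphi \,\mathrm{d}\mu + \int_\Omega \mathscr{B}(x,u)\varphi \,\mathrm{d}x \right|
= \left| \iint a\,\delta(\varphi\xi_j) \,\mathrm{d}\mu + \int_\Omega \mathscr{B}(x,u)\varphi\xi_j \,\mathrm{d}x \right| \\
&\qquad\leq \Lambda\|\varphi\|_{L^\infty}[\xi_j] + \Lambda \iint \xi_j(y)\,|\delta\varphi| \,\mathrm{d}\mu + \int_\Omega |\mathscr{B}(x,u)\varphi|\,\xi_j \,\mathrm{d}x.
\end{align*}
As $j \to \infty$, the first term tends to zero by Lemma~\ref{lem-cap}, and the other two by dominated convergence. Thus \eqref{eq-weak} holds with $U=\Omega$.
\end{proof}

\end{document}
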